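\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bn}{\{-1,1\}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\poly}{\mathrm{poly}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-8pt}{-5pt}{\normalsize\bfseries}}
\makeatother

\title{A Short Proof of Deterministic Approximate Counting for\\
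Degree-$2$ Polynomial Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De, Diakonikolas and Servedio proved that, for a quadratic polynomial $p$, the probability
$\Pr_{x\sim\bn}[p(x)\ge 0]$ can be estimated to within $\pm\eps$ by a deterministic algorithm
in time $\poly(n,2^{\tilde O(1/\eps^9)})$. We give a short, self-contained proof of this theorem.
The algorithm branches on the most influential variable until the polynomial is regular or has
almost constant sign. At a regular leaf it outputs an explicit sum of values of a Gaussian
characteristic function, which are computed from determinants. The proof needs no approximate
eigenvectors, critical index or dynamic programming, and it quotes no central limit theorem,
invariance principle, anti-concentration inequality or regularity lemma. The same argument gives
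the $\poly(n,1/\eps)$ bounds of De, Diakonikolas and Servedio for regular polynomials and for
Gaussian inputs.
\end{abstract}

\section{Introduction}

The sign of a real polynomial of degree $d$, regarded as a function on $\bn$, is called a
\emph{degree-$d$ polynomial threshold function} (PTF). This paper is about estimating, without
randomness, the probability that such a function accepts a uniform input. For $d=1$ there is a
fully polynomial multiplicative approximation scheme~\cite{GKM11}. For $d=2$, deciding whether the
probability is zero is already as hard as Max-Cut, so one asks for additive error $\eps$.

Pseudorandom generators for degree-$2$ PTFs \cite{DKN10,MZ13} solve this problem in time
$n^{\poly(1/\eps)}$. De, Diakonikolas and Servedio~\cite{DDS13} were the first to remove $\eps$ from
the exponent of $n$. For Gaussian inputs, their algorithm peels off approximate eigenvectors one at
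a time, replaces what remains using a central limit theorem of Chatterjee~\cite{Cha09}, and then
discretizes and runs a dynamic program. The errors are controlled by the Carbery--Wright
inequality~\cite{CW01}. They pass to Boolean inputs through the regularity lemma of~\cite{DSTW10}
and the invariance principle of~\cite{MOO10}. Later work uses further machinery to treat functions
of several quadratic PTFs~\cite{DDS14} and PTFs of higher degree~\cite{DS14}. Servedio and
Tan~\cite{ST21} gave another reduction from Boolean to Gaussian inputs, based on a pseudorandom
generator.

\subsection{Our contributions.}

We prove the main theorem of \cite{DDS13} from first principles. Below, the input $p$ is a
polynomial of degree at most $2$ in $n$ variables with $b$-bit integer coefficients,
$0<\eps\le 1/2$, and time is measured in bit operations.

\begin{theorem}[Boolean inputs; Theorem~1 of \cite{DDS13}]\label{thm:main}
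Given $p$ and $\eps$, one can deterministically compute a number $v\in[0,1]$ with
$|\Pr_{x\sim\bn}[p(x)\ge0]-v|\le\eps$ in time
$\poly(n,b)\cdot 2^{O(\eps^{-9}\log^2(1/\eps))}$.
\end{theorem}

On $\bn$ we may replace each $x_j^2$ by $1$, so there we take polynomials to be multilinear. For
multilinear $q$, the \emph{influence} $\Inf_j(q)$ is the sum of the squared coefficients of the
monomials that contain $x_j$, and $\Inf(q)=\sum_j\Inf_j(q)$. We call $q$ \emph{$\tau$-regular} if
$\Inf_j(q)\le\tau\,\Inf(q)$ for every $j$. The two fully polynomial counting results
of~\cite{DDS13} come out of the same proof.

\begin{theorem}[Regular polynomials; Theorem~2 of \cite{DDS13}]\label{thm:regular}
There is an absolute constant $c_0>0$ such that, when $p$ is $c_0\eps^9$-regular, the number $v$ of
Theorem~\ref{thm:main} can be computed deterministically in time $\poly(n,b,1/\eps)$.
\end{theorem}

\begin{theorem}[Gaussian inputs; \cite{DDS13}]\label{thm:gauss}
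Given $p$ and $\eps$, one can deterministically compute a number $v\in[0,1]$ with
$|\Pr_{x\sim \mathcal N(0,1)^n}[p(x)\ge0]-v|\le\eps$ in time $\poly(n,b,1/\eps)$.
\end{theorem}

\noindent{\bf Discussion.}
The shortest earlier route we know to Theorem~\ref{thm:main} is not the one written out
in~\cite{DDS13}. As remarked there, the dynamic program can be run on a fully diagonalized
polynomial, which avoids the central limit theorem. One can also substitute Kane's shorter proof of
the regularity lemma~\cite{Kan14}. That route still requires approximate diagonalization with a
perturbation analysis, discretization, dynamic programming, the invariance principle and the
Carbery--Wright inequality. Its regularity lemma still requires hypercontractive tail bounds and a
union bound over all scales of influence.

We replace all of this by four lemmas, each with a proof of a few paragraphs at most. Apart from
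calculus and linear algebra, they use only Bonami's fourth-moment inequality, whose short proof is
in the appendix. The algorithm for absolute moments in~\cite{DDS13} uses Theorem~\ref{thm:main} as
a black box, and we do not repeat that deduction.

\subsection{Techniques.}

We keep the outline of~\cite{DDS13}: restrict variables until the polynomial is easy, and treat
regular polynomials as if their inputs were Gaussian. Both halves are carried out differently.

For regular polynomials we work entirely with the characteristic function. With Gaussian inputs and
variance $1$, it has a closed form and its modulus is at most $|t|^{-1/2}$. With Boolean inputs it
differs from that closed form by $O(\tau t^4)$. A single inversion inequality then supplies the
algorithm, the anti-concentration and the invariance at once.

The ingredients here are classical. Computing the distribution of a Gaussian quadratic form by
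numerical Fourier inversion goes back to Imhof~\cite{Imh61} and Davies~\cite{Dav73}, using the
formula of Gil-Pelaez~\cite{Gil51}. Our inversion inequality is a variant of those of
Esseen~\cite{Ess45} and Prawitz~\cite{Pra72}. The comparison of Boolean and Gaussian inputs is
Lindeberg's replacement method, as in~\cite{MOO10}; for earlier comparison theorems for quadratic
forms see \cite{GR78,GT99}. What we add is the observation that these tools give the worst-case
bounds of~\cite{DDS13} directly, with no eigenvalue ever computed.

For general polynomials we always query the most influential variable. Each query shrinks the
expected total influence by a factor $1-\tau$. It follows that long paths carry at most half of
$\E[p^2]$. By Cauchy--Schwarz the short paths then have constant probability, and we repeat.

Querying one influential variable at a time appears in~\cite{BLY09}, with depth exponential in
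$1/\tau$. It also appears in the energy-increment argument of Jones~\cite{Jon16}, which follows an
unpublished sketch of O'Donnell, Servedio, Tan and Wan. That argument makes influences small
compared with the norm of the original function, whereas here they must be small on the scale of
each leaf. Geometric decay of influence along a fixed variable order is used in~\cite{DSTW10}, and
repeating a step that succeeds with constant probability is used in \cite{DSTW10,Kan14}. We have
not seen the analysis of the greedy tree in Lemma~\ref{lem:tree} elsewhere.

\subsection{Organization.}
Section~\ref{sec:gauss} gives the procedure used at the leaves and proves Theorem~\ref{thm:gauss}.
Section~\ref{sec:bool} proves Theorems~\ref{thm:main} and~\ref{thm:regular}.
Appendix~\ref{app} collects the textbook facts that we use.

\section{Approximate counting for Gaussian inputs}\label{sec:gauss}

Throughout, $G\sim\mathcal N(0,1)^n$, the point $X$ is uniform on $\bn$, and $O(\cdot)$ hides
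absolute constants. We assume that $1/\eps\ge2$ is an integer and aim for error $O(\eps)$; the
theorems follow on dividing $\eps$ by a constant.

Write a polynomial of degree at most $2$ as $q(x)=x^TAx+u^Tx+c$ with $A$ symmetric. The symbols
$\E[q]$, $\E[q^2]$ and $\Var(q)$ refer to $q(G)$, so that $\E[q]=c+\tr A$ and
$\Var(q)=2\|A\|_F^2+\|u\|^2$. Let
\[
\gamma_q(t)=\E\big[e^{\ii t q(G)}\big].
\]

\subsection{Intuition.}
Suppose that $\Var(q)=1$. We will see that $|\gamma_q(t)|\le |t|^{-1/2}$, so cutting off the
Fourier inversion integral at $T=\eps^{-2}$ costs $O(T^{-1/2})=O(\eps)$. An error of $\tau t^4$ in
the characteristic function costs a further $O(\tau T^4)$. This is $O(\eps)$ when $\tau=\eps^9$,
which explains the exponent in the theorems.

\subsection{An algorithmic primitive: the characteristic function.}

\begin{lemma}\label{lem:gamma}
Let $q$ have degree at most $2$ and let $t$ be real.
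\begin{itemize}
\item[(a)] $|\gamma_q(t)|\le(1+2t^2\Var(q))^{-1/4}$.
\item[(b)] If $t$ and the coefficients of $q$ are rational, then $\gamma_q(t)$ can be computed to
within $\delta\in(0,1)$ in time polynomial in their total bit length and $1/\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda_j$ be the eigenvalues of $A$, and let $\beta_j$ be the coordinates of $u$ in a
corresponding orthonormal eigenbasis. By rotation invariance, $q(G)$ is distributed as
$c+\sum_j(\lambda_jG_j^2+\beta_jG_j)$. Completing the square in each coordinate gives
\begin{equation}\label{eq:product}
\gamma_q(t)=e^{\ii tc}\prod_{j=1}^n z_j^{-1/2}\exp\Big(-\frac{t^2\beta_j^2}{2z_j}\Big),
\qquad z_j=1-2\ii t\lambda_j .
\end{equation}
All square roots in this proof are principal.

(a) Put $a_j=|z_j|^2=1+4t^2\lambda_j^2$, so that $\Re(1/z_j)=1/a_j$. Using $e^y\ge1+y$,
\[
|\gamma_q(t)|^{-4}=\prod_j a_j\,e^{2t^2\beta_j^2/a_j}
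\ \ge\ \prod_j\big(1+4t^2\lambda_j^2+2t^2\beta_j^2\big)\ \ge\ 1+2t^2\Var(q).
\]

(b) Let $M=I-2\ii tA$, let $M_k$ be its leading $k\times k$ block, and set
$r_k=\det M_{k-1}/\det M_k$, where $\det M_0=1$. By Cramer's rule $r_k=(M_k^{-1})_{kk}$.
Diagonalizing the leading block of $A$ shows that $r_k$ is a convex combination of numbers
$1/(1-2\ii t\lambda)$ with $\lambda$ real. Hence $\Re r_k>0$ and $|r_k|\le1$.

The products $\prod_k\sqrt{r_k}$ and $\prod_jz_j^{-1/2}$ are therefore both continuous in $t$. Both
equal $1$ at $t=0$, and both have square $1/\det M\neq0$. So they coincide, and
\eqref{eq:product} becomes
\[
\gamma_q(t)=e^{w}\prod_{k=1}^n\sqrt{r_k},\qquad w=\ii tc-\tfrac12t^2\,u^TM^{-1}u .
\]
The numbers $w$ and $r_k$ have rational real and imaginary parts, and Gaussian elimination finds
them exactly. Since $\Re w\le0$, all $n+1$ factors lie in the unit disc. It is thus enough to
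compute each factor to within $\delta/(2n+2)$, which takes polynomial time
(Fact~\ref{fact:compute}).
\end{proof}

\subsection{From characteristic functions to probabilities.}
The next inequality makes no continuity assumption, so it applies directly to Boolean inputs.

\begin{lemma}\label{lem:invert}
There is an absolute constant $C$ such that, for every integrable real random variable $Z$ with
characteristic function $\phi(t)=\E[e^{\ii tZ}]$ and every $T>0$,
\[
\left|\Pr[Z\ge0]-\frac12-\frac1\pi\int_0^T\frac{\Im\phi(t)}{t}\,dt\right|
\le C\int_0^1|\phi(Ts)|\,\ln\frac1s\,ds .
\]
\end{lemma}

\begin{proof}
Let $\Si(y)=\int_0^1\frac{\sin(ys)}{s}\,ds$ be the sine integral, and let $K(y)=\Si(y)/y$, with
$K(0)=1$. By Fact~\ref{fact:si}, the function $(1+|y|)K(y)$ is continuous and positive and tends to
$\pi/2$ as $|y|\to\infty$. So it is bounded below by a positive constant. By the same fact,
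$\one[y\ge0]-\frac12-\frac1\pi\Si(y)=O(1/(1+|y|))$. Hence, for all real $y$,
\[
\Big|\one[y\ge0]-\frac12-\frac{\Si(y)}{\pi}\Big|\ \le\ C\,K(y)\ =\ C\int_0^1\cos(ys)\,\ln\frac1s\,ds,
\]
where the equality is an integration by parts. Put $y=TZ$, note that
$\Si(TZ)=\int_0^T\frac{\sin (tZ)}{t}\,dt$, and take expectations using Fubini's theorem.
\end{proof}

\subsection{Putting the pieces together.}
Call $q$ \emph{$\eps$-skewed} if $\Var(q)\le\eps\E[q]^2$ (the term is borrowed from~\cite{DDS14}).
Constant polynomials are skewed. Note that
\begin{equation}\label{eq:notskewed}
\E[q^2]\le \frac2\eps\Var(q)\qquad\text{whenever $q$ is not $\eps$-skewed.}
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
{\tt Estimate}$(q)$

\smallskip
{\bf Input:} A polynomial $q$ of degree at most $2$ with integer coefficients, and the parameter $\eps$.

{\bf Output:} A number in $[0,1]$.
\begin{enumerate}
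\item If $q$ is $\eps$-skewed, return $\one[\E[q]\ge0]$.
\item Otherwise scale $q$ by a power of $2$ so that $1\le\Var(q)<4$. Evaluate
\[
\frac12+\frac1\pi\sum_{k=1}^{1/\eps^{6}}\frac{\Im\gamma_q(k\eps^4)}{k}
\]
to within $\eps$, and return the point of $[0,1]$ nearest to the result.
\end{enumerate}
\end{minipage}}
\end{center}

For $b$-bit coefficients this takes time $\poly(n,b,1/\eps)$, by Lemma~\ref{lem:gamma}(b) with
$\delta=\eps^7$.

\begin{proposition}\label{prop:estimate}
Let $Z$ be a real random variable with mean $\E[q]$, variance $\Var(q)$ and characteristic function
$\phi$. Suppose that either $q$ is $\eps$-skewed, or
\begin{equation}\label{eq:hyp}
|\phi(t)-\gamma_q(t)|\le5\eps^9\Var(q)^2\,t^4\qquad\text{for all real }t .
\end{equation}
Then {\tt Estimate}$(q)$ returns $\Pr[Z\ge0]\pm O(\eps)$.
\end{proposition}

\begin{proof}
If $q$ is $\eps$-skewed, Chebyshev's inequality shows that Step~1 errs by at most $\eps$.

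Suppose it is not. Scaling $q$ and $Z$ by the same positive factor preserves \eqref{eq:hyp} and
$\Pr[Z\ge0]$, so assume $1\le\Var(q)<4$. Then $|\phi(t)-\gamma_q(t)|\le80\eps^9t^4$, and
Lemma~\ref{lem:gamma}(a) gives $|\gamma_q(t)|\le t^{-1/2}$ for $t>0$. Take $T=\eps^{-2}$. For
$0<s\le1$ we get $|\phi(Ts)|\le\eps s^{-1/2}+80\eps$, so the right side of Lemma~\ref{lem:invert}
is $O(\eps)$. Replacing $\phi$ by $\gamma_q$ in the integral on the left side changes that integral
by at most $\int_0^T80\eps^9t^3\,dt=20\eps$. Thus
\[
\Pr[Z\ge0]=\frac12+\frac1\pi\int_0^Tf(t)\,dt\pm O(\eps),
\qquad\text{where}\quad f(t)=\frac{\Im\gamma_q(t)}t=\E\int_0^{q(G)}\cos(ty)\,dy .
\]
The last expression shows that $f$ has Lipschitz constant at most $\E[q^2]/2$, which is at most
$4/\eps$ by~\eqref{eq:notskewed}. The sum in Step~2 is the Riemann sum for $\int_0^Tf$ with step
$\eps^4$. It therefore differs from the integral by at most $T\cdot\eps^4\cdot4/\eps=4\eps$.
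\end{proof}

Taking $Z=q(G)$, for which \eqref{eq:hyp} is trivial, proves Theorem~\ref{thm:gauss}.

\section{Approximate counting over $\bn$}\label{sec:bool}

From now on all polynomials are multilinear and have degree at most $2$. Multilinear monomials are
orthonormal whenever each input is an independent uniform sign or standard Gaussian. In particular,
$q(X)$ has the same mean and variance as $q(G)$, and
\begin{equation}\label{eq:infvar}
\Var(q)\le\Inf(q)\le2\Var(q).
\end{equation}
We need two more lemmas. The first says that regular polynomials satisfy \eqref{eq:hyp}.

\begin{lemma}\label{lem:swap}
If $q$ is $\tau$-regular, then $\big|\E[e^{\ii tq(X)}]-\gamma_q(t)\big|\le5\tau\Var(q)^2t^4$ for
all real $t$.
\end{lemma}

The second concerns the \emph{greedy tree} of $p$ with parameters $\tau$ and $\eps$. Its root is
labeled $p$. A node labeled $q$ is a leaf if $q$ is $\eps$-skewed or $\tau$-regular. Otherwise the
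node queries the variable $x_j$ of largest influence in $q$, with ties broken by index, and its
children are labeled $q|_{x_j=1}$ and $q|_{x_j=-1}$. No variable is queried twice on a path, so the
tree is finite. Let $h(x)$ be the depth of the leaf that $x$ reaches.

\begin{lemma}\label{lem:tree}
For $0<\tau,\eps\le1/2$ we have $\Pr[h(X)>D]\le\eps$, where
$D=\lceil324\ln(1/\eps)\rceil\cdot\lceil\tau^{-1}\ln(8/\eps)\rceil$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:swap} and~\ref{lem:tree}.}
Set $\tau=\eps^9$, take $D$ from Lemma~\ref{lem:tree}, and run {\tt Count}$(p,D)$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
{\tt Count}$(q,m)$

\smallskip
{\bf Input:} A multilinear polynomial $q$ of degree at most $2$, a depth bound $m\ge0$, and the
parameter $\eps$.

{\bf Output:} A number in $[0,1]$.
\begin{enumerate}
\item If $q$ is $\eps$-skewed or $\eps^9$-regular, return {\tt Estimate}$(q)$.
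\item If $m=0$, return $0$.
\item Let $x_j$ be the first variable of largest influence in $q$. Return the average of
{\tt Count}$(q|_{x_j=1},m-1)$ and {\tt Count}$(q|_{x_j=-1},m-1)$.
\end{enumerate}
\end{minipage}}
\end{center}

The calls traverse the greedy tree down to depth $D$. The probability $\Pr[p(X)\ge0]$ is the
average of $\Pr[q(X)\ge0]$ over the calls that return in Step~1 or Step~2, where a call at depth
$\ell$ has weight $2^{-\ell}$. The output is the same weighted average of the values these calls
return.

By Lemma~\ref{lem:swap} and Proposition~\ref{prop:estimate} with $Z=q(X)$, each call that returns
in Step~1 errs by $O(\eps)$. The calls that return in Step~2 have total weight
$\Pr[h(X)>D]\le\eps$. So the total error is $O(\eps)$.

There are fewer than $2^{D+1}$ calls, and $D=O(\eps^{-9}\log^2(1/\eps))$. Every restriction of $p$
has integer coefficients of $O(b+\log n)$ bits. The running time is therefore
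$\poly(n,b)\cdot2^{O(D)}$. \qed

\subsection{Proof of Lemma~\ref{lem:swap}.}
Replace $X_j$ by $G_j$ for $j=1,\dots,n$ in turn. At step $j$ write $q=U+x_jV$, where $U$ and $V$
do not involve $x_j$, and evaluate $U$ and $V$ at $(G_1,\dots,G_{j-1},X_{j+1},\dots,X_n)$.
Averaging over coordinate $j$ first, we see that this step changes the expectation of
$e^{\ii tq}$ by
\[
\E\Big[e^{\ii tU}\big(e^{-t^2V^2/2}-\cos(tV)\big)\Big].
\]
For real $y$, both $e^{-y^2/2}$ and $\cos y$ lie between $1-y^2/2$ and $1-y^2/2+y^4/8$. So the
change has modulus at most $t^4\E[V^4]/8$. Now $V$ has degree at most $1$ and $\E[V^2]=\Inf_j(q)$,
so $\E[V^4]\le9\,\Inf_j(q)^2$ by Fact~\ref{fact:bonami}. Summing over $j$ and using regularity and
\eqref{eq:infvar}, the total change is at most
\[
\tfrac98t^4\sum_j\Inf_j(q)^2\ \le\ \tfrac98t^4\,\tau\,\Inf(q)^2\ \le\ \tfrac92\tau\Var(q)^2t^4 .
\]
This proves the lemma. \qed

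\subsection{Proof of Lemma~\ref{lem:tree}.}
Suppose that an internal node labeled $q=U+x_jV$ queries $x_j$. Its children are labeled $U\pm V$.
For $k\ne j$, the parallelogram law shows that the average of $\Inf_k(U+V)$ and $\Inf_k(U-V)$ is
$\Inf_k(U)+\Inf_k(V)=\Inf_k(q)$. Since $q$ is not $\tau$-regular, the average total influence of
the two children is
\[
\Inf(q)-\Inf_j(q)\le(1-\tau)\,\Inf(q).
\]
Let $\rho$ range over the \emph{internal} nodes at depth $m$, and let $p_\rho$ be the label of
$\rho$. By induction on $m$,
\[
\sum_\rho2^{-m}\,\Inf(p_\rho)\le(1-\tau)^m\,\Inf(p)\le2e^{-\tau m}\E[p^2].
\]
An input $x$ passes through one of these nodes exactly when $h(x)>m$. None of them is skewed, so
\eqref{eq:notskewed} and \eqref{eq:infvar} give
\[
\E\big[p(X)^2\,\one[h(X)>m]\big]=\sum_\rho2^{-m}\E[p_\rho^2]
\le\frac2\eps\sum_\rho2^{-m}\,\Inf(p_\rho)\le\frac4\eps\,e^{-\tau m}\E[p^2].
\]
Fix $m=\lceil\tau^{-1}\ln(8/\eps)\rceil$, so that the right side is at most $\frac12\E[p^2]$. By
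Cauchy--Schwarz and Fact~\ref{fact:bonami},
\[
\tfrac12\E[p^2]\le\E\big[p(X)^2\,\one[h(X)\le m]\big]
\le\sqrt{\E[p(X)^4]\,\Pr[h(X)\le m]}\le9\E[p^2]\sqrt{\Pr[h(X)\le m]} .
\]
Hence $\Pr[h(X)\le m]\ge1/324$. (If $p=0$, this holds because the root is a leaf.)

The subtree at any node is the greedy tree of that node's label. So from every node, a uniformly
random path ends within $m$ further steps with probability at least $1/324$. Consequently
$\Pr[h(X)>km]\le e^{-k/324}$ for every integer $k\ge1$. Take $k=\lceil324\ln(1/\eps)\rceil$. \qed

\begin{remark}
The proof of Lemma~\ref{lem:tree} works for any degree $d$, using $\Inf(p)\le d\E[p^2]$ and
$\E[p(X)^4]\le9^d\E[p^2]^2$. With $\eps=\tau$ it gives depth $O(9^d\tau^{-1}\log^2(d/\tau))$,
compared with $\tau^{-1}(d\log(1/\tau))^{O(d)}$ in~\cite{DSTW10}.
\end{remark}

\subsection{Fully polynomial counting for regular polynomials.}
If $p$ is $\eps^9$-regular, then {\tt Count} stops at the root after a single call to
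{\tt Estimate}. It takes time $\poly(n,b,1/\eps)$ and errs by $O(\eps)$. Dividing $\eps$ by a
constant gives Theorem~\ref{thm:regular}.

\appendix

\section{Background}\label{app}

\begin{fact}[Bonami \cite{Bon70}; the proof is the one in {\cite[Section~9.1]{OD14}}]\label{fact:bonami}
Let $Y_1,\dots,Y_n$ be independent, each a uniform sign or a standard Gaussian. If $q$ is
multilinear of degree at most $d$, then $\E[q(Y)^4]\le9^d\E[q(Y)^2]^2$.
\end{fact}

\begin{proof}
We use induction on $n$; the claim is trivial for constant $q$. Write $q(Y)=U+Y_nV$, where $U$ and
$V$ are polynomials in $Y_1,\dots,Y_{n-1}$ of degrees at most $d$ and $d-1$. Put $\alpha=\E[U^2]$
and $\beta=\E[V^2]$, so that $\E[q(Y)^2]=\alpha+\beta$. The odd moments of $Y_n$ vanish and
$\E[Y_n^4]\le3$. By Cauchy--Schwarz and the induction hypothesis,
\[
\E[q(Y)^4]\le\E[U^4]+6\E[U^2V^2]+3\E[V^4]
\le9^d\alpha^2+2\cdot9^d\alpha\beta+3\cdot9^{d-1}\beta^2\le9^d(\alpha+\beta)^2 .\qedhere
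\]
\end{proof}

\begin{fact}\label{fact:si}
The function $\Si(y)=\int_0^y\frac{\sin s}{s}\,ds$ is odd and is positive for $y>0$. Moreover
$\Si(y)=\pi/2+O(1/y)$ as $y\to+\infty$.
\end{fact}

\begin{proof}
The arches of $(\sin s)/s$ alternate in sign and decrease in area, which gives positivity. The
limit is Dirichlet's integral, and one integration by parts gives
$|\int_y^\infty\frac{\sin s}{s}\,ds|\le2/y$.
\end{proof}

\begin{fact}[\cite{Edm67,Bre76}]\label{fact:compute}
Determinants and inverses of matrices over $\mathbb Q(\ii)$ can be computed exactly in polynomial
time. For $r,w\in\mathbb Q(\ii)$ with $\Re r>0$ and $\Re w\le0$, the numbers $\sqrt r$ and $e^w$
can be computed to within $\delta$ in time polynomial in the input length and $1/\delta$.
\end{fact}

\noindent (For $e^w$, answer $0$ if $\Re w\le-1/\delta$. Otherwise reduce $\Im w$ modulo $2\pi$ and
sum the Taylor series.)

\end{document}
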